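\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\R{{\mathbb{R}}}
\def\Exp{\mathbf{E}}
\def\Xset{{\cal X}}
\def\eps{\epsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\xhat}{\hat{x}}
\newcommand{\xbfhat}{\hat{\mathbf{x}}}

\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of the Replica Symmetric \\
       Decoupling Property for MAP Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rangan, Fletcher and Goyal showed, under six assumptions, that a
postulated maximum a posteriori (MAP) estimate from large random linear
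measurements decouples into scalar MAP estimates whose parameters solve
two fixed-point equations. This paper gives a short proof of that
result. Their uniqueness assumption, tested on a matrix with identical
columns, forces the cost function to be strictly convex up to a null
set. One elementary inequality then compares posterior means with MAP
estimates, uniformly in the dimension, and a Gaussian integration by
parts gives the fixed-point equations. No large deviations theory is
used, and the assumed interchange of limits becomes unnecessary.

We also treat the variant in which uniqueness is required only for
almost every matrix, which admits lasso and nonconvex costs. The same
conclusions hold, except that one equation gains an explicit term when
the scalar estimator is not absolutely continuous.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A common way to recover $\xbf \in \R^n$ from noisy linear measurements
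$\ybf = \Phi\xbf + \wbf$ is to minimize
\begin{equation} \label{eq:H}
  H(\tbf) = \frac{1}{2\gamma}\|\ybf - \Phi\tbf\|^2 + \sum_{j=1}^n f(t_j),
\end{equation}
where $\gamma > 0$ and $f$ is a scalar cost function. The minimizer is
called a \emph{postulated MAP estimate}, because it is the posterior
mode for a prior and a noise level that need not be the true ones.

Rangan, Fletcher and Goyal~\cite{RFG} described this estimate for large
random $\Phi$. Each component behaves like a scalar MAP estimate in
Gaussian noise, and two equations constrain the parameters of the scalar
problem. Their starting point is the analogous property of postulated
minimum mean squared error (MMSE) estimates, which Tanaka~\cite{Tanaka}
and Guo and Verd\'u~\cite{GuoV} obtained by the replica method under
replica symmetry (RS). The two estimates are linked by \emph{hardening}:
the mean of the density proportional to $e^{-uH}$ approaches the
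minimizer of $H$ as $u \to \infty$.

\subsection{Contributions of this Work}

The proof in~\cite{RFG} takes eleven lemmas. It extends Laplace's
principle, applies it to the vector and scalar problems, finds the
limiting posterior variance by a local Gaussian approximation, and
assumes that the limits in $n$ and $u$ commute. Our proof takes three
short lemmas and rests on the following observations.
\begin{itemize}
\item \emph{Uniqueness gives convexity:}
If the columns of $\Phi$ are identical, a unique minimizer of
\eqref{eq:H} has identical components. This forces $f$ to be strictly
convex after a change on a null set.
\item \emph{One inequality gives both limits:}
For a convex objective on $\R^d$, the posterior mean is within $d/u$ of
the minimum in value. We use this with $d=1$ and $d=n$. The bound per
component is free of $n$, so no interchange of limits has to be assumed.
\item \emph{The variance need not be approximated:}
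After an integration by parts, both fixed-point equations involve only
the posterior mean.
\end{itemize}

\subsection{Status of the Assumptions}

The theorem of~\cite{RFG} is conditional on the RS prediction for
postulated MMSE estimates and on the convergence of the associated noise
levels. We keep those hypotheses, drop the interchange hypothesis, and
add none.

Uniqueness is assumed in~\cite{RFG} for \emph{every} matrix, and our
main proof uses that quantifier. Since~\cite{RFG} also has lasso and
nonconvex costs in view, we prove a second statement that asks for
uniqueness only almost surely. It needs one more lemma and no convexity.
In this wider setting we determine exactly when the second equation
of~\cite{RFG} holds, and we give the missing term when it does not.

\subsection{Connections to Earlier Work}

The hardening strategy comes from~\cite{Tanaka,RFG}, and most of our
tools are classical. The $d/u$ inequality is due to
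Fradelizi~\cite{Fradelizi}; the rescaled partition function that we use
to prove it is studied in~\cite{FMW}. Related comparisons of posterior
means and modes in log-concave models are given by
Pereyra~\cite{Pereyra} and by Darbon and Langlois~\cite{DarbonL}. Zou
and Hastie~\cite{ZouH} noted that a strictly convex penalty gives equal
coefficients to identical columns. Our Lemma~\ref{lem:convex} is a
converse, proved by averaging in the spirit of the Shapley--Folkman
lemma. The facts about proximal maps go back to Moreau~\cite{Moreau},
Lemma~\ref{lem:slope} is a scalar form of a familiar second-order
duality~\cite[Ch.~13]{RW}, and the integration by parts is
Stein's~\cite{Stein}. We prove each of the lemmas in full.

It is also known that jumps of an estimator contribute to Stein's
identity. See Tibshirani~\cite{TibDF} for degrees of freedom,
Sakata~\cite{Sakata} for the replica analysis of the zero norm, and Liu,
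Adhikari and Pandit~\cite{LAP} for message passing.

Other routes to decoupling address different statements. Bereyhi,
M\"uller and Schulz-Baldes~\cite{BMS} apply the non-rigorous replica
calculation directly to MAP estimation. For Gaussian matrices and convex
costs, unconditional results follow from state evolution~\cite{BayatiM}
or from Gaussian comparison inequalities~\cite{TAH}. None of that
machinery is used here.

\subsection{Outline}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:mmse}
recalls the MMSE property. The results are stated in
Section~\ref{sec:map} and illustrated in Section~\ref{sec:examples}, and
Section~\ref{sec:concl} concludes.
Appendices~\ref{app:overview}--\ref{app:fix} prove the main result.
Appendix~\ref{app:ext} is needed only for the extension.

\section{Estimation Problem and Assumptions}
\label{sec:model}

The model is that of~\cite{RFG}:
\[
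  \ybf = \Phi\xbf + \wbf, \quad \Phi = \Abf\Sbf^{1/2}, \quad
  \Sbf = \diag(s_1,\ldots,s_n),
\]
where $\Abf \in \R^{m \times n}$ and the following hold.
\begin{itemize}
\item[(a)] $m = m(n)$, and $n/m \to \beta \in [0,\infty)$.
\item[(b)] The $x_j$ are i.i.d.\ with law $p_0$, and the $s_j > 0$ are
  i.i.d.\ with law $p_S$.
\item[(c)] The variables $\sqrt{m}\,A_{ij}$ are i.i.d.\ with a fixed law
  of mean zero and variance one.
\item[(d)] The laws in (b) and (c) have finite moments of all orders.
\item[(e)] $\wbf \sim {\cal N}(0,\sigma_0^2\mathbf{I}_m)$ is
  nondegenerate, that is, $\sigma_0 > 0$.
\item[(f)] $\Abf$, $\Sbf$, $\xbf$ and $\wbf$ are independent.
\end{itemize}

The cost $f$ is a nonnegative measurable function on a measurable set
$\Xset \subseteq \R$, and we set $f = +\infty$ outside $\Xset$. The
scalar counterpart of \eqref{eq:H} is
\[
  F(t,z,\lambda) = \frac{(z-t)^2}{2\lambda} + f(t), \qquad \lambda > 0.
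\]
Throughout, $x \sim p_0$, $s \sim p_S$ and $v \sim {\cal N}(0,1)$ are
independent, and $\phi(\,\cdot\,;\mu)$ is the ${\cal N}(0,\mu)$ density.
A minimizer is \emph{essential} if the minimum equals the essential
infimum with respect to Lebesgue measure.

\section{Review of Postulated MMSE Decoupling}
\label{sec:mmse}

For $u > 0$, postulate the prior $p_u \propto e^{-uf}$ and the noise
variance $\gamma/u$. The postulated MMSE estimate $\xbfhat^u$ is the
mean of the density proportional to $e^{-uH}$. Let $\eta_u(z;\lambda)$
and $V_u(z;\lambda)$ be the mean and variance of the density
proportional to $e^{-uF(\cdot,z,\lambda)}$. For these postulates the
prediction of Guo and Verd\'u reads as follows.

\medskip
\emph{RS Postulated MMSE Decoupling Property~\cite{GuoV}:}
There are constants $\tau_u, \gamma_u > 0$ such that, with
\[
  z_u = x + \tau_u v/\sqrt{s}, \qquad \xi_u = \eta_u(z_u;\gamma_u/s),
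\]
the following hold.
\begin{itemize}
\item[(a)] For any deterministic indices $j = j(n)$, the triple
$(x_j,s_j,\xhat^u_j)$ converges in distribution to $(x,s,\xi_u)$.
\item[(b)] The constants satisfy
\begin{subequations} \label{eq:mmseFix}
\begin{align}
  \tau_u^2 &= \sigma_0^2 + \beta\,\Exp\left[s(\xi_u - x)^2\right],
     \label{eq:mmseA} \\
  \gamma_u &= \gamma + \beta\,\Exp\left[s\,uV_u(z_u;\gamma_u/s)\right].
     \label{eq:mmseB}
\end{align}
\end{subequations}
\end{itemize}
\medskip

In the notation of~\cite{RFG}, $\tau_u^2 = \sigma^2_{\rm eff}(u)$ and
$\gamma_u = u\sigma^2_{\rm p-eff}(u)$. Note that $\tau_u \geq \sigma_0$
and $\gamma_u \geq \gamma$.

\section{Decoupling of Postulated MAP Estimators}
\label{sec:map}

\subsection{Main Result}

We list the hypotheses of~\cite{RFG} with their original numbers.

\begin{assumption} \label{as:rs}
The property in Section~\ref{sec:mmse} holds for all large $u$.
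\end{assumption}
\begin{assumption} \label{as:lim}
As $u \to \infty$, $\tau_u$ and $\gamma_u$ have finite limits $\tau$ and
$\gamma_p$.
\end{assumption}
\begin{assumption} \label{as:swap}
The two iterated limits of $\xhat^u_j$ in distribution, as
$n \to \infty$ and $u \to \infty$, agree.
\end{assumption}
\begin{assumption} \label{as:unique}
For every $n$, $\Abf$ and $\Sbf$, and almost every $\ybf$, the function
$H$ has a unique minimizer $\xbfhat$, and it is essential.
\end{assumption}
\begin{assumption} \label{as:growth}
$f(t)/\log|t| \to \infty$ as $|t| \to \infty$.
\end{assumption}
\begin{assumption} \label{as:var}
For every $\lambda > 0$ and almost every $z$, the function
$F(\cdot,z,\lambda)$ has a unique minimizer $a = \eta(z;\lambda)$, it is
essential, and the following limit exists along $\Xset$:
\begin{equation} \label{eq:sig}
  \sigma^2(z,\lambda) = \lim_{t \to a}
    \frac{(t-a)^2}{2\left[F(t,z,\lambda) - F(a,z,\lambda)\right]}.
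\end{equation}
\end{assumption}

The next statement is the main theorem of~\cite{RFG}, where $\tau^2$ is
written $\sigma^2_{\rm eff,map}$, with Assumption~\ref{as:swap} removed.

\medskip
\emph{RS Postulated MAP Decoupling Property:}
Suppose Assumptions~\ref{as:rs}, \ref{as:lim} and
\ref{as:unique}--\ref{as:var} hold, and put
\[
  z = x + \tau v/\sqrt{s}, \qquad \xi = \eta(z;\gamma_p/s).
\]
\begin{itemize}
\item[(a)] For any deterministic indices $j = j(n)$, the triple
$(x_j,s_j,\xhat_j)$ converges in distribution to $(x,s,\xi)$.
\item[(b)] The limiting constants satisfy
\begin{subequations} \label{eq:mapFix}
\begin{align}
  \tau^2 &= \sigma_0^2 + \beta\,\Exp\left[s(\xi - x)^2\right],
     \label{eq:mapA} \\
  \gamma_p &= \gamma + \beta\,\Exp\left[s\,\sigma^2(z,\gamma_p/s)\right].
     \label{eq:mapB}
\end{align}
\end{subequations}
\end{itemize}
\begin{IEEEproof}
The proof occupies Appendices~\ref{app:overview}--\ref{app:fix}.
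\end{IEEEproof}

\subsection{Extension to Almost Sure Uniqueness}
\label{sec:ext}

Call a minimizer \emph{separated} if the infimum outside each of its
neighborhoods exceeds the minimum. This is the form of uniqueness used
by the proof in~\cite[Lemmas 2--4]{RFG}. When $f$ is lower
semicontinuous on $\R$ and satisfies Assumption~\ref{as:growth}, it is
the same as uniqueness. Consider the following weaker hypothesis.

\medskip
\emph{Assumption $4'$:}
For each $n$, with probability one, $H$ has a separated essential
minimizer $\xbfhat$.
\medskip

The function $\eta(\,\cdot\,;\gamma_p/s)$ is nondecreasing for any cost.
Let $\nu_s$ be the singular part of its Stieltjes measure.

\medskip
\emph{Extended Decoupling Property:}
Suppose Assumptions~\ref{as:rs}--\ref{as:swap}, $4'$, \ref{as:growth}
and~\ref{as:var} hold, with Assumption~\ref{as:swap} applied to the
triple $(x_j,s_j,\xhat^u_j)$ as in~\cite[App.~B]{RFG}. Then part (a) and
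\eqref{eq:mapA} hold, and
\begin{align}
  \gamma_p = \gamma &+ \beta\,\Exp\left[s\,\sigma^2(z,\gamma_p/s)\right]
     \nonumber \\
  &+ \beta\gamma_p\,\Exp \int \phi(t-x;\tau^2/s)\,\nu_s(dt).
     \label{eq:mapExt}
\end{align}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:ext}.
\end{IEEEproof}
\medskip

Since $\phi > 0$, equation \eqref{eq:mapB} holds under these hypotheses
if and only if $\beta = 0$ or $\nu_s = 0$ almost surely. The last term
of \eqref{eq:mapExt} is therefore forced by the hypotheses and is not a
loss in the argument.

\section{Examples}
\label{sec:examples}

\subsection{Linear and Lasso Estimation}

The linear estimator, $f(t) = t^2/2$, is covered by the main result. The
lasso cost $f(t) = |t|$ violates Assumption~\ref{as:unique}, because
identical columns produce ties. It satisfies Assumption~$4'$ when the
entries of $\Abf$ have a density, since the lasso solution is then
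almost surely unique~\cite{TibUnique}. Soft thresholding is Lipschitz,
so $\nu_s = 0$, and \eqref{eq:mapExt} becomes the lasso equation
of~\cite{RFG},
\[
  \gamma_p = \gamma + \beta\gamma_p\Pr(|z| > \gamma_p/s).
\]

\subsection{A Discontinuous Scalar Estimator}

Let $\Xset = [-1,1]$, $f(t) = 1-t^2$, $x = 0$, and
$s = \beta = \gamma = \sigma_0 = 1$. For $\lambda \geq 1$ the function
$F$ is strictly concave on $\Xset$, so $\eta(z;\lambda) = \sgn z$ and
$\sigma^2(z,\lambda) = 0$ for $z \neq 0$. Equation \eqref{eq:mapB} would
give $\gamma_p = 1$. However, $\nu_s$ has mass $2$ at the origin, and
\eqref{eq:mapA} and \eqref{eq:mapExt} give
\begin{equation} \label{eq:example}
  \tau^2 = 2, \qquad \gamma_p = (1-\pi^{-1/2})^{-1}.
\end{equation}

Solutions of \eqref{eq:mmseFix} do exist and have this limit. Indeed,
with $\zeta = \eta_u(\rho v;\lambda)$, the continuous map
\[
  (\rho^2,\lambda) \mapsto
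  \left(1 + \Exp\zeta^2,\ (1 - \Exp[v\zeta]/\rho)^{-1}\right)
\]
sends $[1,2] \times [1,5]$ into itself, because
$0 \leq \Exp[v\zeta] \leq \Exp|v| < 4/5$. It has a fixed point by
Brouwer's theorem, and this solves \eqref{eq:mmseFix} by
\eqref{eq:steinU} below. By the scalar part of Appendix~\ref{app:ext},
every limit point as $u \to \infty$ equals \eqref{eq:example}.

Thus \eqref{eq:mapB} does not follow from the scalar equations
\eqref{eq:mmseFix} for general costs. The proof
of~\cite[Lemma~10]{RFG} bounds the posterior variance pointwise by the
noise variance, and here that bound fails near $z = 0$. The example
concerns only the scalar equations; we do not claim that its vector
estimates decouple.

\section{Conclusions and Future Work}
\label{sec:concl}

The passage from MMSE to MAP decoupling in~\cite{RFG} needs only a
symmetry argument, a scaling inequality and an integration by parts. We
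have not settled whether Assumption~\ref{as:rs} can hold when the last
term of \eqref{eq:mapExt} is positive. The instability of the RS
solution for hard thresholding~\cite{Sakata} suggests that it cannot.
The zero norm itself lies outside the hypotheses of both results, as it
lies outside those of~\cite{RFG}.

\appendices

\section{Proof Overview}
\label{app:overview}

Appendix~\ref{app:convex} reduces the problem to a strictly convex cost
and proves the $d/u$ inequality. Appendix~\ref{app:scalar} uses it with
$d=1$ to show that the scaled errors
\[
  e_u = \sqrt{s}\,(\xi_u - x), \qquad e = \sqrt{s}\,(\xi - x)
\]
satisfy
\begin{equation} \label{eq:L2}
  e_u \to e \quad \mbox{almost surely and in $L^2$}.
\end{equation}
Appendix~\ref{app:vector} uses it with $d=n$ to prove part (a).
Appendix~\ref{app:fix} deduces part (b) from \eqref{eq:L2}.

\section{Convexity Results}
\label{app:convex}

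We first recall the proximal map of a proper, lower semicontinuous,
convex function $g$ on $\R$. The minimizer $a = P_\lambda(z)$ of
$(z-t)^2/(2\lambda) + g(t)$ is characterized by
$(z-a)/\lambda \in \partial g(a)$. Hence the range of $P_\lambda$
contains the interior of $\dom g = \{g < \infty\}$. If
$a' = P_{\lambda'}(z')$, monotonicity of subgradients gives
\[
  (a'-a)^2 \leq (a'-a)\left[z'-z + (1-\lambda'/\lambda)(z-a)\right],
\]
and so
\begin{equation} \label{eq:prox}
  |a'-a| \leq |z'-z| + |1-\lambda'/\lambda|\,|z-a|.
\end{equation}
Taking $\lambda' = \lambda$ shows that $P_\lambda$ is nondecreasing and
$1$-Lipschitz.

The cost $f$ is only measurable, so we work with its lower
semicontinuous envelope
\[
  g(t) = \lim_{\eps \downarrow 0}\ \inf_{|t'-t| < \eps} f(t') \leq f(t).
\]
Two properties follow from this definition.
\begin{itemize}
\item[(E1)] For continuous $Q \geq 0$, the functions
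$Q(\tbf) + \sum_j f(t_j)$ and $Q(\tbf) + \sum_j g(t_j)$ have the same
infimum. So a minimizer of the first also minimizes the second, and
$f = g$ at each of its components.
\item[(E2)] A continuous upper or lower bound for $f$ on $\Xset \cap U$,
with $U$ open, also bounds $g$ on $\dom g \cap U$. Applied to quadratic
bounds near $a$, where $f(a) = g(a)$, this shows that the limit
\eqref{eq:sig} persists when $f$ and $\Xset$ are replaced by $g$ and
$\dom g$.
\end{itemize}

\begin{lemma} \label{lem:convex}
Under Assumption~\ref{as:unique}, $g$ is strictly convex on the interval
$\dom g$, and $f = g$ almost everywhere.
\end{lemma}
\begin{IEEEproof}
Give all the $\sqrt{m}\,A_{ij}$ one nonzero value and all the $s_j$ one
positive value. These values may be taken in the supports of their laws.
Up to an additive constant, $H/n$ is then
\begin{equation} \label{eq:sym}
  \kappa n\Bigl(r - \frac1n\sum_j t_j\Bigr)^2 + \frac1n\sum_j f(t_j),
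\end{equation}
where $\kappa > 0$ is independent of $n$ and $r$ is a nonzero linear
functional of $\ybf$. For almost every $r$, which we call \emph{good},
\eqref{eq:sym} has a unique minimizer for every $n$. By symmetry, this
minimizer is a constant vector.

Let $a,b \in \dom g$ have midpoint $p$. For even $n$, choose a good
$r_n$ within $1/n$ of $p$, with minimizer $(c_n,\ldots,c_n)$. By (E1) we
may compare it, using $g$, with a vector that has half its components
equal to $a$ and half equal to $b$:
\[
  \kappa n (r_n - c_n)^2 + g(c_n)
   \leq \frac{\kappa}{n} + \frac{g(a)+g(b)}{2}.
\]
Since $g \geq 0$, we get $c_n \to p$, and hence
$g(p) \leq (g(a)+g(b))/2$. Being midpoint convex and lower
semicontinuous, $g$ is convex.

Now take $n=2$. By (E1), the minimizer for a good $r$ is $(t,t)$ with
$t = P_{1/(4\kappa)}(r)$ and $f(t) = g(t)$. A Lipschitz map sends null
sets to null sets, so almost every $t \in \dom g$ arises from a good
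$r$. Hence $f = g$ almost everywhere.

Finally, suppose $g$ is affine on an open interval. Choose such a $t$ in
that interval, and $\eps > 0$ so that $t \pm \eps$ lie in it and
$f(t \pm \eps) = g(t \pm \eps)$. Then $(t+\eps,t-\eps)$ ties with
$(t,t)$, contrary to uniqueness.
\end{IEEEproof}

Replacing $f$ by $g$ therefore changes no posterior density. By (E1) and
(E2), it changes $\xbfhat$, $\eta$ and $\sigma^2$ only for null sets of
$\ybf$ or $z$, which have probability zero because
$\tau \geq \sigma_0 > 0$. So \emph{in the proof of the main result we
take $f$ to be lower semicontinuous and strictly convex}, and
$\eta(\,\cdot\,;\lambda) = P_\lambda$. The set $\dom f$ has positive
measure because the minimum is essential, and $f(t) \to \infty$ as
$|t| \to \infty$ by Assumption~\ref{as:growth}. Thus the next lemma
applies to both $H$ and $F(\cdot,z,\lambda)$.

\begin{lemma}[Fradelizi's Inequality] \label{lem:energy}
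Let $G : \R^d \to [0,\infty]$ be convex, lower semicontinuous and finite
on a set of positive measure, with $G(\tbf) \to \infty$ as
$\|\tbf\| \to \infty$. The mean $\tbf_u$ of the density proportional to
$e^{-uG}$ satisfies
\[
  G(\tbf_u) \leq \min G + d/u.
\]
\end{lemma}
\begin{IEEEproof}
Normalize so that $\min G = G(0) = 0$. By convexity $G$ grows at least
linearly, so $\tbf_u$ exists and $Z(u) = \int e^{-uG}$ is finite,
positive and differentiable. Convexity also makes $uG(\tbf/u)$
nonincreasing in $u$. Hence
\[
  u^d Z(u) = \int e^{-uG(\tbf/u)}\,d\tbf
\]
is nondecreasing, which says that $-Z'(u)/Z(u) \leq d/u$. The left side
is the mean of $G$ under the density, and this is at least $G(\tbf_u)$
by Jensen's inequality.
\end{IEEEproof}

\section{Evaluation of the Scalar Limit}
\label{app:scalar}

Since $f$ is convex, $F(t,z,\lambda)$ exceeds its minimum by at least
$(t-\eta(z;\lambda))^2/(2\lambda)$. Lemma~\ref{lem:energy} with $d=1$
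gives
\begin{equation} \label{eq:scalarRate}
  |\eta_u(z;\lambda) - \eta(z;\lambda)| \leq \sqrt{2\lambda/u}
\end{equation}
for all $z$ and $\lambda$. Together with \eqref{eq:prox}, this yields
\[
  |e_u - e| \leq \sqrt{\frac{2\gamma_u}{u}} + |\tau_u - \tau||v|
    + \Bigl|1 - \frac{\gamma_u}{\gamma_p}\Bigr|\sqrt{s}\,|z-\xi|.
\]
The minimizer $t_0$ of $f$ is fixed by every $P_\lambda$, so
$|z - \xi| \leq 2|z - t_0|$. Also
$\sqrt{s}\,(z-t_0) = \sqrt{s}\,(x-t_0) + \tau v$ is in $L^2$.
Assumption~\ref{as:lim} now gives \eqref{eq:L2}.

\section{Evaluation of the Vector Limit}
\label{app:vector}

For $a,b \in \dom f$, let
\[
  \Delta(a,b) = f(a) + f(b) - 2f\bigl(\tfrac{a+b}{2}\bigr) \geq 0.
\]
Convexity of the quadratic term in $H$, minimality of $\xbfhat$, and
Lemma~\ref{lem:energy} with $d=n$ give, in that order,
\begin{align*}
  \sum_j \Delta(\xhat^u_j,\xhat_j)
  &\leq H(\xbfhat^u) + H(\xbfhat)
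      - 2H\bigl(\tfrac{\xbfhat^u+\xbfhat}{2}\bigr) \\
  &\leq H(\xbfhat^u) - H(\xbfhat) \leq n/u.
\end{align*}
The model is invariant under permutations of the indices, so the
summands have a common law. Therefore, for all $n$ and $j$,
\begin{equation} \label{eq:uniform}
  \Exp\,\Delta(\xhat^u_j,\xhat_j) \leq 1/u.
\end{equation}

Fix $\eps, R > 0$. There is a $\delta > 0$ such that
$\Delta(a,b) \geq \delta$ whenever $|a| \leq R$ and $|a-b| \geq \eps$.
Indeed, chord slopes of $f$ increase, so $\Delta$ grows when the
interval between its arguments is enlarged. Each interval in question
contains one of the finitely many intervals $[k\eps/2,(k+1)\eps/2]$,
$k \in \mathbb{Z}$, that lie in $\dom f \cap [-R-\eps,R+\eps]$. On each
of these, $\Delta > 0$ by strict convexity. By \eqref{eq:uniform} and
Markov's inequality,
\[
  \Pr(|\xhat^u_j - \xhat_j| \geq \eps)
    \leq \Pr(|\xhat^u_j| \geq R) + 1/(u\delta).
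\]
For any $1$-Lipschitz $\psi : \R^3 \to [0,1]$, Assumption~\ref{as:rs}
then gives
\begin{multline*}
  \limsup_{n \to \infty}
  \left|\Exp\psi(x_j,s_j,\xhat_j) - \Exp\psi(x,s,\xi_u)\right| \\
  \leq \eps + \Pr(|\xi_u| \geq R) + 1/(u\delta).
\end{multline*}
By \eqref{eq:L2}, $\xi_u \to \xi$ almost surely. Letting $u \to \infty$,
then $R \to \infty$ and $\eps \to 0$, proves part (a).

\section{Derivation of the Fixed-Point Equations}
\label{app:fix}

Equation \eqref{eq:mmseA} reads
$\tau_u^2 = \sigma_0^2 + \beta\,\Exp e_u^2$, so \eqref{eq:mapA} follows
from \eqref{eq:L2}.

For a nondecreasing function $h$ of at most linear growth, integration
by parts gives, for fixed $x$ and $\mu > 0$,
\begin{equation} \label{eq:stein}
  \Exp_v\left[v\,h(x+\sqrt{\mu}\,v)\right]
    = \sqrt{\mu}\int \phi(t-x;\mu)\,dh(t).
\end{equation}
Differentiating under the integral sign shows that
$\eta_u' = uV_u/\lambda \geq 0$, where the prime denotes
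$\partial/\partial z$. By \eqref{eq:scalarRate}, $\eta_u$ grows at most
linearly. So \eqref{eq:stein} with $\mu = \tau_u^2/s$ turns
\eqref{eq:mmseB} into
\begin{equation} \label{eq:steinU}
  \gamma_u - \gamma = \beta\gamma_u\,\Exp\,\eta_u'(z_u;\gamma_u/s)
   = \frac{\beta\gamma_u}{\tau_u}\,\Exp[v e_u].
\end{equation}
Let $u \to \infty$ using \eqref{eq:L2}, and apply \eqref{eq:stein} to
$\eta$:
\begin{align}
  \gamma_p - \gamma &= \frac{\beta\gamma_p}{\tau}\,\Exp[v e] \nonumber \\
  &= \beta\gamma_p\,\Exp\int \phi(t-x;\tau^2/s)\,d\eta(t;\gamma_p/s).
  \label{eq:steinLim}
\end{align}
As $\eta$ is Lipschitz, the right side is
$\beta\gamma_p\,\Exp\,\eta'(z;\gamma_p/s)$. It remains to express
$\eta'$ through $\sigma^2$, which requires no convexity.

\begin{lemma} \label{lem:slope}
Fix $\lambda$, and let $\eta(z)$ minimize $F(\cdot,z,\lambda)$ for each
$z$. At any $z$ where $\eta'(z)$ and the limit \eqref{eq:sig} both
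exist,
\[
  \sigma^2(z,\lambda) = \lambda\eta'(z).
\]
\end{lemma}
\begin{IEEEproof}
Put $a = \eta(z)$, $c = \eta'(z)$ and
\[
  D(t) = \lambda\left[F(t,z,\lambda) - F(a,z,\lambda)\right] \geq 0.
\]
As $t \to a$, the ratio $2D(t)/(t-a)^2$ tends to
$q = \lambda/\sigma^2(z,\lambda) \in [0,\infty]$. Optimality of
$a_h = \eta(z+h)$ says that, for all $t$,
\begin{equation} \label{eq:opt}
  D(a_h) - h(a_h - a) \leq D(t) - h(t-a).
\end{equation}

If $c = 0$, the left side is at least $-o(h^2)$. Taking $h = K(t-a)$ and
$t \to a$ gives $q \geq 2K$ for every $K > 0$. Hence
$\sigma^2(z,\lambda) = 0$.

If $c \neq 0$, taking $t = a$ shows that $q < \infty$. Now take
$t = a_{\theta h}$, divide \eqref{eq:opt} by $h^2$, and let $h \to 0$.
It follows that $qc^2\theta^2/2 - c\theta$ is smallest at $\theta = 1$.
Hence $qc = 1$, as claimed.
\end{IEEEproof}

A monotone function is differentiable almost everywhere, and $z$ has a
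density given $s$. By Assumption~\ref{as:var} and
Lemma~\ref{lem:slope},
\[
  \gamma_p\,\eta'(z;\gamma_p/s) = s\,\sigma^2(z,\gamma_p/s)
\]
almost surely. This gives \eqref{eq:mapB} and completes the proof of the
main result.

\section{Proof of the Extended Property}
\label{app:ext}

Here $f$ is the original cost, which need not be convex. The following
form of Laplace's method takes the place of Lemmas~\ref{lem:convex}
and~\ref{lem:energy}.

\begin{lemma} \label{lem:laplace}
Let $G : \R^d \to [0,\infty]$ be measurable, with a separated essential
minimizer $\tbf_0$, $G(\tbf_0) = 0$, and
$G(\tbf)/\log\|\tbf\| \to \infty$ as $\|\tbf\| \to \infty$. Let $G_u$ be
measurable, with
\[
  (1-\eps_u)G - \eps_u \leq G_u \leq (1+\eps_u)G + \eps_u,
  \qquad \eps_u \to 0.
\]
Then the mean of the density proportional to $e^{-uG_u}$ tends to
$\tbf_0$.
\end{lemma}
\begin{IEEEproof}
Let $U$ be the ball of radius $\eps$ about $\tbf_0$, and choose
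$\delta > 0$ with $G \geq \delta$ outside $U$. The set
$B = \{G \leq \delta/8\}$ has measure $|B| > 0$. For large $u$ we have
$G_u \leq \delta/4$ on $B$, and $G_u \geq G/2 \geq G/4 + \delta/4$
outside $U$. The distance from the mean to $\tbf_0$ is then at most
\[
  \eps + \frac{1}{|B|}\int_{U^c}
     \|\tbf - \tbf_0\|\,e^{-uG(\tbf)/4}\,d\tbf.
\]
The integral tends to zero by dominated convergence.
\end{IEEEproof}

\emph{The scalar estimator.}
For every $z$, let $\eta(z;\lambda)$ minimize the scalar objective with
the envelope $g$ in place of $f$. Adding the optimality inequalities at
two values of $z$ shows that any such selection is nondecreasing. So the
minimizer is unique for all but countably many $z$, and it is then
separated, because the objective is lower semicontinuous and tends to
infinity. By Assumption~\ref{as:var}, (E1) and $f \geq g$, it is a
separated essential minimizer of $F(\cdot,z,\lambda)$ for almost every
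$z$. By (E2) and Lemma~\ref{lem:slope} applied to $g$, we have
$\sigma^2 = \lambda\eta'$ for almost every $z$.

\emph{Part (a).}
Fix $x$, $s$ and $v$, and subtract $\min F(\cdot,z,\gamma_p/s)$ from
both $F(\cdot,z,\gamma_p/s)$ and $F(\cdot,z_u,\gamma_u/s)$ to obtain $G$
and $G_u$. On $\Xset$ they differ by a quadratic polynomial whose
coefficients tend to zero, and $t^2 \leq C(1+G(t))$ for some $C$. Thus
Lemma~\ref{lem:laplace} gives $\xi_u \to \xi$ almost surely. With
$G_u = G = H - \min H$, it also gives $\xbfhat^u \to \xbfhat$ almost
surely for each $n$. Assumptions~\ref{as:rs} and~\ref{as:swap} now yield
part (a).

\emph{The equations.}
Reweighting a probability law by a nonincreasing function of a random
variable cannot raise the mean of that variable, since the two have
nonpositive covariance. The scalar posterior is $p_u$ reweighted by a
decreasing function of $|t-z|$. Hence, for all $z$ and $\lambda$,
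\[
  |\eta_u(z;\lambda) - z| \leq \int |t-z|\,p_u(t)\,dt
   \leq |z| + \int |t|\,p_u(t)\,dt.
\]
By Assumption~\ref{as:growth}, $|t| \leq C_1e^{f(t)}$ and $e^{-f}$ is
integrable. For $u \geq 2$, the law $p_u$ is $p_2$ reweighted by a
nonincreasing function of $e^f$. So the last integral is at most
$C_2 = C_1\int_{\Xset} e^{f}p_2 < \infty$. Thus $\eta_u$ and its limit
$\eta$ grow at most linearly, and
\[
  |e_u| \leq \sqrt{s}\,(|x| + C_2) + 2\tau_u|v|.
\]
Dominated convergence gives \eqref{eq:L2}. Equations \eqref{eq:mapA},
\eqref{eq:steinU} and \eqref{eq:steinLim} follow as in
Appendix~\ref{app:fix}. Substituting
\[
  d\eta(t;\gamma_p/s)
   = \frac{s}{\gamma_p}\,\sigma^2(t,\gamma_p/s)\,dt + \nu_s(dt)
\]
in \eqref{eq:steinLim} gives \eqref{eq:mapExt}, and the proof is
complete.

\end{document}
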